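\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\euz}{{\mathfrak z}}
\newcommand{\euu}{{\mathfrak u}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Bochner-K\"ahler metrics]{A short proof of the classification\\
of Bochner-K\"ahler metrics}
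\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ahler metrics with vanishing Bochner tensor were classified, locally and
globally, by Bryant. This article gives a short, self-contained proof of that
classification. In complex dimension~$n$ the metrics depend on $n{+}1$ real
parameters, are given by an explicit formula, and have local cohomogeneity at
most~$n$. The complete, simply-connected ones are the symmetric examples and an
$n$-parameter family on~$\bbC^n$. The compact ones are locally symmetric,
although there is an orbifold example on each weighted projective space.

The global results come from restricting the structure equations to a single,
suitably chosen geodesic. There they reduce to the Weierstra\ss{} equation of a
cubic, and completeness forces the cubic to have a double root.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

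When the Ricci and scalar parts are removed from the curvature of a K\"ahler
metric, what is left is the tensor introduced by Bochner~\cite{Bo}. A metric for
which it vanishes is called \emph{Bochner-K\"ahler}. The symmetric examples are
the products $M^m_k\times M^{n-m}_{-k}$ of simply-connected complex space forms
with opposite holomorphic sectional curvatures. Here $0\le m\le n$.

The main result of Bryant's article~\cite{Br} is a classification of all such
metrics. It consists of the following assertions.\footnote{References to
\cite{Br} use the numbering of the arXiv version.}
\begin{enumerate}
\item Metrics of class $C^5$ are real-analytic and are given by an explicit
formula. Their germs form a space of dimension $2n{+}1$
(Theorem~\ref{thm:germs} below).
\item Up to analytic continuation, they depend on $n{+}1$ real parameters and a
finite choice (Theorem~\ref{thm:moduli}).
\item They have at least $n$ independent local symmetries, and local
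cohomogeneity at most~$n$ (Theorem~\ref{thm:sym}).
\item A compact one is a quotient of a symmetric example
(Theorem~\ref{thm:compact}).
\item A complete, simply-connected one is either symmetric or a unique member of
an $n$-parameter family $g_\rho$ on~$\bbC^n$ (Theorem~\ref{thm:complete}).
\item There is an orbifold example on each weighted projective space
(Theorem~\ref{thm:wps}).
\end{enumerate}
The purpose of this article is to prove all six by elementary means. No result
about Bochner-K\"ahler metrics is assumed.

The local theory has been simplified several times. Webster~\cite{We} identified
the Bochner tensor with the Chern-Moser tensor of an associated CR manifold, so
that Bochner-K\"ahler metrics are local quotients of the CR sphere. David and
Gauduchon~\cite{DG} used this to recover the local classification and the
weighted projective spaces. Cahen and Schwachh\"ofer~\cite{CS} obtained the same
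quotients from the Maurer-Cartan form, in the wider setting of special
symplectic connections; see also~\cite{PS}. Recently Kol\'a\v r, Schmalz, and
Sykes~\cite{KSS} found a general K\"ahler potential by way of CR normal forms.
Sections~\ref{sec:str} and~\ref{sec:local} are a direct matrix version of these
ideas, closest to~\cite{CS}. The model used there is not new, and the structure
equations, which are derived again here, are Bryant's.

The global assertions have been the harder ones. The compact case is also due to
Kamishima~\cite{Ka}, who approached it through the uniformization of spherical
CR structures, and \cite{CS} treats compact, simply-connected manifolds.
Bryant's proof of (4) and~(5) sorts the roots of a reduced characteristic
polynomial into cases, and attaches polytopes with singular metrics to each
case. It then computes the isotropy of a torus action at the vertices, and
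rebuilds the surviving metrics from a totally geodesic foliation.

The new part of this article is Section~\ref{sec:global}, which replaces all of
that by two observations. First, suppose that the gradient of the scalar
curvature is, at one point, a multiple of an eigenvector of the Ricci tensor.
Along the geodesic in the direction of that eigenvector, the structure equations
become $\dot\lambda^2=4p_v(\lambda)$ for a cubic~$p_v$. This is the equation that
Bryant studies when $n=1$ \cite[\S3.2.5]{Br}, and his two obstructions for
curves, blow-up and unequal periods, can be read off from this one geodesic in
any dimension (Lemma~\ref{lem:cubic}). The compact case follows at once by
looking at a minimum of the scalar curvature. Second, the scalar curvature of
every complete example has a critical point (Proposition~\ref{prop:exists}), and
so the complete case follows as well.

Apart from textbook Riemannian geometry~\cite{KN} and the fact that a flat
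connection is locally trivial, the only quoted result is the canonical form of a
self-adjoint matrix, stated in~\S\ref{ssec:moduli}.

\section{The Structure Equations in Matrix Form}\label{sec:str}

Throughout, $M$ is a connected K\"ahler manifold of complex dimension~$n$, with
metric~$g$ of class $C^5$ and K\"ahler form~$\Omega$. An asterisk denotes the
conjugate transpose, and a scalar added to a matrix stands for a multiple of the
identity.

\subsection{The Bianchi identities}

Let $P\to M$ be the unitary coframe bundle, with tautological form~$\omega$ and
connection form~$\phi$, so that $d\omega=-\phi\w\omega$. Write $D$ for the
covariant exterior derivative, and set $\kappa=\omega^*\w\omega=2i\Omega$. The
Bochner tensor vanishes when the curvature is the product of the metric with a
Hermitian form. That is, there is a Hermitian matrix function~$S$ on~$P$ with
\begin{equation}\label{eq:curv}
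\Phi=d\phi+\phi\w\phi
=\kappa\,S-S\omega\w\omega^*-\omega\w\omega^*S+\chi\I,
\qquad \chi=\omega^*\w S\omega .
\end{equation}
Taking the trace shows that the Ricci endomorphism is $-2\bigl((n{+}2)S+\tr
S\bigr)$. Put
\[
c=-\frac{\tr S}{n+2},\qquad H=S+c .
\]
Then $\tr H=-2c$ is a negative constant times the scalar curvature.

\begin{lemma}\label{lem:bianchi}
If $n\ge2$, there are functions $T:P\to\bbC^n$ and $U:P\to\bbR$ with
\begin{equation}\label{eq:bianchi}
DH=T\omega^*+\omega T^*,\qquad DT=(S^2+U)\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_y$ be the value on $y\in\bbC^n$ of the $(1,0)$-part of~$DS$. Let $\Phi_B$
be the right side of~\eqref{eq:curv} with a complex matrix~$B$ in place of~$S$.
Then
\[
z^*\Phi_B(y,\bar z)\,x=-2\bigl((z^*y)(z^*Bx)+(z^*x)(z^*By)\bigr).
\]
The $(2,1)$-part of $D\Phi=0$ says that
$\Phi_{S_y}(x,\bar z)=\Phi_{S_x}(y,\bar z)$. Hence
\[
2(z^*x)(z^*S_yx)=(z^*y)(z^*S_xx)+(z^*x)(z^*S_xy).
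\]
Taking $y=z\perp x$ shows that the quadratic map $x\mapsto S_xx$ sends each
vector to a multiple of itself. Thus $S_xx=3\ell(x)x$ with $\ell$ linear.
Cancelling $z^*x$ and polarizing give, respectively,
\[
2S_yx=3\ell(x)y+S_xy,\qquad S_xy+S_yx=3\ell(x)y+3\ell(y)x .
\]
So $S_yx=2\ell(x)y+\ell(y)x$. With $T^*=2\ell$, this reads
\begin{equation}\label{eq:DS}
DS=T\omega^*+\omega T^*+\Re(T^*\omega)\I .
\end{equation}
The trace is $dc=-\Re(T^*\omega)$, and the formula for $DH$ follows.

By~\eqref{eq:curv}, $D^2H=[\Phi,S]=S^2\omega\w\omega^*-\omega\w\omega^*S^2$.
Therefore $\xi=DT-S^2\omega$ satisfies $\xi\w\omega^*=\omega\w\xi^*$. The right
side has no $(0,2)$-part and $n\ge2$, so $\xi=B\omega$ for some matrix~$B$. Then
$Bxz^*=xz^*B^*$ for all $x$ and~$z$, which makes $B$ a real scalar.
\end{proof}

\subsection{A parallel matrix}

Give $E=\bbC\oplus\bbC^n\oplus\bbC$ the Hermitian form $\la x,y\ra=x^*Qy$, of
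signature $(n{+}1,1)$, and let $G=\Un(n{+}1,1)$ be its group. Here $Q$ is the
first of the matrices
\begin{equation}\label{eq:matrices}
Q=\begin{pmatrix}0&0&-1\\0&\I&0\\-1&0&0\end{pmatrix},\quad
\bA=\begin{pmatrix}c&-T^*&-U\\0&H&T\\1&0&c\end{pmatrix},\quad
\theta=\begin{pmatrix}0&\omega^*S&\beta\\ \omega&\phi&S\omega\\
0&\omega^*&0\end{pmatrix},
\end{equation}
and $\beta=-i\Im(T^*\omega)$. The form $\theta$ takes values in $\euu(n{+}1,1)$.
Call a traceless, self-adjoint operator on~$E$ \emph{reduced} if its first column
is $(c,0,1)$ with $c$ real. The reduced matrices are exactly those of the
shape~$\bA$, with $(H,T,U)$ arbitrary and $c=-\frac12\tr H$.

\begin{proposition}\label{prop:flat}
There is a closed, imaginary $2$-form $\psi$ such that
\begin{align}
d\theta+\theta\w\theta&=\kappa\,\bA+\psi\I,\label{eq:F}\\
d\bA+[\theta,\bA]&=0.\label{eq:DA}
\end{align}
\end{proposition}

\begin{proof}
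Take $\psi=\chi-c\kappa$ and compute $d\theta+\theta\w\theta$ by blocks. The
first column is $(\chi,0,\kappa)$. The middle block is $\kappa S+\chi\I$,
by~\eqref{eq:curv}. The $(2,3)$ block is $DS\w\omega-\beta\w\omega=\kappa T$,
by~\eqref{eq:DS}. The $(1,3)$ block is $d\beta+\omega^*\w S^2\omega=-\kappa U$,
by~\eqref{eq:bianchi}. Skew-adjointness gives the rest of~\eqref{eq:F}.

The trace of~\eqref{eq:F} is $d(\tr\phi)=(n{+}2)\psi$, so $\psi$ is closed. The
Bianchi identity for $\theta$ is then $\kappa\w(d\bA+[\theta,\bA])=0$. This
implies~\eqref{eq:DA} when $n\ge2$.
\end{proof}

\begin{remark}[Dimension one]
Written out, \eqref{eq:DA} consists of~\eqref{eq:bianchi} together with
$dU=2\Re(T^*S\omega)$. When $n=1$, this system is the definition of a
Bochner-K\"ahler metric in \cite[\S2.3.6]{Br}. With that definition,
Proposition~\ref{prop:flat} and everything below hold for $n=1$ too.
\end{remark}

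\subsection{The characteristic polynomial}

By~\eqref{eq:DA}, the polynomial $p(t)=\det(t-\bA)$ has constant coefficients.
Set
\[
q(t)=(t-c)^2+U,\qquad\text{so that}\qquad DT=q(H)\,\omega .
\]
The Schur complement of the middle block of $t-\bA$ gives
\begin{equation}\label{eq:p}
\frac{p(t)}{\det(t-H)}=q(t)+T^*(t-H)^{-1}T,\qquad
\bigl((t-\bA)^{-1}\bigr)_{31}=\frac{\det(t-H)}{p(t)} .
\end{equation}

\section{Models and Moduli}\label{sec:local}

\subsection{The models}

For a traceless, self-adjoint operator $A$ on~$E$, let
\[
N_A=\{\,w\in E\mid \la w,w\ra=0,\ \la w,Aw\ra=-1\,\}.
\]
For $w\in N_A$, the plane spanned by $w$ and $Aw$ has signature $(1,1)$, so the
\emph{horizontal space} $\{w,Aw\}^\perp$ is positive definite. The set $N_A$ is a
manifold, and $\bbR^2$ acts on it by the operators $e^{i(t_0+t_1A)}$. Moreover
\[
T_wN_A=\{w,Aw\}^\perp\oplus\bbR\,iw\oplus\bbR\,iAw .
\]
None of this changes when a real scalar is added to~$A$, so the trace can be
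ignored in examples.

A \emph{slice} is an immersed submanifold $\Sigma$ of $N_A$, of dimension~$2n$,
that is transverse to the orbits. Its tangent spaces project isomorphically onto
the horizontal spaces, which gives it an almost Hermitian structure. Sliding one
slice onto another along the orbits preserves this structure.

Let $\tilde w=Aw+\frac12\la Aw,Aw\ra w$. This is the unique null vector of the
form $Aw-cw$ with $c$ real. The metric and the $2$-form of a slice are
\begin{equation}\label{eq:metric}
g=\la dw,dw\ra+2\Re\bigl(\la dw,w\ra\la\tilde w,dw\ra\bigr),\qquad
\Omega=-\tfrac i2\,dw^*\w Q\,dw .
\end{equation}
The set
\[
\cF_A=\{\,f\in G\mid f^{-1}Af\text{ is reduced}\,\}
\]
consists of the matrices $f=(w,f_1,\dots,f_n,\tilde w)$ with $w\in N_A$ and
$(f_j)$ a unitary basis of the horizontal space. Over a slice, it is therefore
the unitary frame bundle.

\subsection{Existence and uniqueness}

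\begin{theorem}\label{thm:germs}
Every slice is Bochner-K\"ahler, with $\bA=f^{-1}Af$. Every Bochner-K\"ahler
manifold of class $C^5$ is locally holomorphically isometric to a slice. In
particular, it is real-analytic and given by~\eqref{eq:metric}.

Every reduced matrix occurs as a value $\bA(u)$, and this value determines the
germ of the metric together with the coframe~$u$. Thus, isomorphism classes of
germs correspond bijectively to $\Un(n)$-orbits of triples $(H,T,U)$. These form
a space of dimension $2n{+}1$.
\end{theorem}

\begin{proof}
Both directions rest on one identity. Suppose that $d\bA+[\theta,\bA]=0$ and that
$\vartheta=\theta+i\alpha_1\bA+i\alpha_0\I$, with $\alpha_0$ and $\alpha_1$ real
$1$-forms. Then
\begin{equation}\label{eq:twist}
d\vartheta+\vartheta\w\vartheta
=d\theta+\theta\w\theta+i\,d\alpha_1\,\bA+i\,d\alpha_0\I .
\end{equation}

Over a slice, put $\bA=f^{-1}Af$ and $\vartheta=f^{-1}df$. Choose $\alpha_0$ and
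$\alpha_1$ so that
\[
\theta=\vartheta-i\alpha_1\bA-i\alpha_0\I=
\begin{pmatrix}\mu&\sigma^*&\beta\\ \omega&\phi&\sigma\\
0&\omega^*&-\mu\end{pmatrix},\qquad \mu\text{ real}.
\]
Here $\omega_j=\la f_j,dw\ra$ is the tautological form, and $\phi$ is a unitary
connection. Since $A$ is constant, $d\bA+[\theta,\bA]=d\bA+[\vartheta,\bA]=0$.
The first column of this equation gives $\mu=0$, $\sigma=S\omega$, and
$\beta=-i\Im(T^*\omega)$, where $S=H-c$. So $\theta$ is as
in~\eqref{eq:matrices}.

The left side of~\eqref{eq:twist} vanishes. The first column of the right side
then gives $d\omega=-\phi\w\omega$, so the slice is K\"ahler. It also gives
$-i\,d\alpha_1=\kappa$ and $-i\,d\alpha_0=\chi-c\kappa$. The middle block is
now~\eqref{eq:curv}. Taking $A$ reduced and $f=\I$ shows that every reduced
matrix occurs.

Conversely, let $M$ be Bochner-K\"ahler, let $u$ be a coframe at~$x$, and put
$A=\bA(u)$. Pull everything back to a small ball about~$x$ by a section of $P$
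through~$u$. Choose $\alpha_0$ and $\alpha_1$ with $d\alpha_0=i\psi$ and
$d\alpha_1=i\kappa$. By \eqref{eq:F} and~\eqref{eq:twist}, $\vartheta$ is flat.
Hence $\vartheta=f^{-1}df$ for a map $f$ into~$G$ with $f(x)=\I$.

By~\eqref{eq:DA}, $f\bA f^{-1}$ is constant and so equals~$A$. Thus $f$ takes
values in~$\cF_A$, and its first column satisfies $\la f_j,dw\ra=\omega_j$. This
says that $w$ is a holomorphic isometry onto a slice through $(1,0,0)$, carrying
$u$ to the frame~$\I$. Slide it onto a fixed real-analytic slice through that
point. The result depends only on~$A$.

Finally, an orbit of triples is specified by the eigenvalues of~$H$, the lengths
of the components of~$T$ in its eigenspaces, and~$U$.
\end{proof}

\subsection{Analytic connectedness}\label{ssec:moduli}

The following canonical form is standard \cite[Theorem~5.1.1]{GLR}. A
self-adjoint operator on a nondegenerate Hermitian space has a Jordan basis whose
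Gram matrix is block diagonal. Each real Jordan block carries plus or minus the
antidiagonal identity matrix. Each conjugate pair of nonreal Jordan blocks
carries the antidiagonal identity matrix.

In signature $(n{+}1,1)$, this gives an orthogonal, $A$-invariant splitting
\begin{equation}\label{eq:split}
E=E_0\oplus E_+,\qquad E_+\text{ positive definite},\qquad \dim E_0\le3 .
\end{equation}
If $\dim E_0=3$, then $E_0$ has a basis with $\la b_j,b_k\ra=\delta_{j+k,4}$ and
$(A-\mu)b_j=b_{j-1}$, where $b_0=0$ and $\mu$ is real.

\begin{lemma}\label{lem:conn}
The manifold $N_A$ is connected.
\end{lemma}

\begin{proof}
This is the device behind the Toeplitz-Hausdorff theorem. Let $w_0,w_1\in N_A$.
Multiplying $w_1$ by a unit scalar, arrange that $\Re\la w_0,w_1\ra=0$ and
$\Re\la w_0,Aw_1\ra\le0$. For $0\le t\le\pi/2$, the vector
$w=w_0\cos t+w_1\sin t$ is null and has $\la w,Aw\ra\le-1$. Rescaling it gives a
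path in~$N_A$.
\end{proof}

\begin{theorem}\label{thm:moduli}
Two germs occur on one connected Bochner-K\"ahler manifold if and only if their
reduced matrices are conjugate under~$G$. The coefficients of
\[
p(t)=t^{n+2}+C_2t^n+\dots+C_{n+2}
\]
define a finite-to-one map from these classes of germs to $\bbR^{n+1}$, and its
image has nonempty interior.
\end{theorem}

\begin{proof}
On a slice, all values of $\bA$ are conjugate to~$A$. So the conjugacy class
of~$\bA$ is locally constant on any Bochner-K\"ahler manifold.

Conversely, two reduced conjugates of~$A$ come from two points of~$\cF_A$. Join
their first columns by a path in~$N_A$. The orbits have codimension $2n\ge2$, so
a generic such path is nowhere tangent to them. It can then be thickened to a
connected, immersed slice, which contains both germs.

By the canonical form, only finitely many conjugacy classes share a
characteristic polynomial. Any $n{+}2$ distinct real numbers with sum zero occur
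as the roots of~$p$: take $A$ diagonal, with the largest eigenvalue on the
negative line, and then $N_A$ is nonempty.
\end{proof}

\subsection{Symmetries}

Write $\det(t-H)=t^n-h_1t^{n-1}+\dots+(-1)^nh_n$. Let $A$ be a value of~$\bA$,
and let $\euz$ be its centralizer in $\euu(n{+}1,1)$.

\begin{theorem}\label{thm:sym}
The fibers of $h=(h_1,\dots,h_n):M\to\bbR^n$ are the orbits of the local
holomorphic isometries of~$M$. In particular, the local cohomogeneity is at
most~$n$. The germs of holomorphic Killing fields at any point form a Lie algebra
isomorphic to $\euz/(\bbR\,i\oplus\bbR\,iA)$, of dimension at least~$n$. The
$h_k$ are Hamiltonians for central elements of this algebra.
\end{theorem}

\begin{proof}
Expand the first formula of~\eqref{eq:p} in partial fractions. It shows that $p$
and $h$ determine $U$ and the lengths of the components of~$T$ in the eigenspaces
of~$H$. By Theorem~\ref{thm:germs}, they determine the germ.

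The algebra $\euz$ acts on $N_A$ and on $\cF_A$, commuting with~$\bbR^2$, so it
induces holomorphic Killing fields on slices. On $\cF_A$, the map $\xi\mapsto\xi
f$ identifies $\euz$ with the kernel of $d\bA$ at~$f$. On the frame bundle of a
slice, it therefore identifies $\euz/(\bbR\,i\oplus\bbR\,iA)$ with that kernel.
There are no other holomorphic Killing fields, since the lift of any such field
annihilates~$\bA$ and is determined by its value at one point. As a real form of
the centralizer of an $(n{+}2)$-by-$(n{+}2)$ matrix, $\euz$ has dimension at
least $n{+}2$.

The second formula of~\eqref{eq:p} says that
$\det(t-H)=-\la w,p(t)(t-A)^{-1}w\ra$. Hence $h_k=\la w,\pi_k(A)w\ra$ for a real
polynomial~$\pi_k$. By~\eqref{eq:metric}, its Hamiltonian field is a constant
multiple of the field induced by $i\pi_k(A)$, which is central in~$\euz$.
\end{proof}

\section{Completeness and Global Geometry}\label{sec:global}

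\subsection{One geodesic}

Move a coframe by parallel transport along the geodesic $\gamma(s)$ whose
velocity has components $v\in\bbC^n$. Then~\eqref{eq:DA} becomes the autonomous
system
\begin{equation}\label{eq:ode}
\dot H=Tv^*+vT^*,\qquad \dot T=q(H)v,\qquad \dot U=2\Re(T^*Sv).
\end{equation}

Call the geodesic \emph{axial} if $|v|=1$ and, at $s=0$, one has $Hv=\lambda v$
and $T=\tau v$ with $\lambda$ and $\tau$ real. By~\eqref{eq:ode}, these relations
persist for all~$s$. The restriction of $H$ to $v^\perp$ stays constant, while
$\dot\lambda=2\tau$ and $\dot\tau=q(\lambda)$. By~\eqref{eq:p}, the monic cubic
\[
p_v(t)=(t-\lambda)\,q(t)+\tau^2=p(t)\big/\det\bigl(t-H|_{v^\perp}\bigr)
\]
does not depend on~$s$. Evaluating it and its derivative at $t=\lambda$ gives
$\tau^2=p_v(\lambda)$ and $q(\lambda)=p_v'(\lambda)$. Thus
\begin{equation}\label{eq:weier}
\dot\lambda^2=4\,p_v(\lambda),\qquad \ddot\lambda=2\,p_v'(\lambda).
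\end{equation}

\begin{lemma}\label{lem:cubic}
Suppose that $M$ is complete and that $\lambda$ is not constant along an axial
geodesic. Then $p_v(t)=(t-r)^2(t-r_2)$ with $r_2<r$, and $\lambda$ takes the
value~$r_2$. At that point $T=0$.
\end{lemma}

\begin{proof}
A nonconstant solution of~\eqref{eq:weier} sweeps out a maximal interval on which
$p_v>0$. It reaches an endpoint in finite time if that endpoint is a simple root.
It would also reach $+\infty$ in finite time, since $\int^\infty dt/\sqrt{p_v(t)}$
converges. But $\lambda$ is defined on all of~$\bbR$, so the interval is bounded.
Hence $p_v$ has real roots $r_2<r_1\le r_0$, the interval is $(r_2,r_1)$, and
$\lambda(s_2)=r_2$ for some~$s_2$. There $\tau^2=p_v(r_2)=0$.

Suppose that $r_1<r_0$. Then also $\lambda(s_1)=r_1$ for some~$s_1$. The vector
field represented by $iT$ has the skew-Hermitian covariant derivative $iq(H)$, so
it is a Killing field. Since $M$ is complete, it has a global flow~$\Psi_t$.

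For $j=1,2$, this flow fixes $\gamma(s_j)$ and multiplies $\dot\gamma(s_j)$ by
$\exp\bigl(it\,p_v'(r_j)\bigr)$. A geodesic is determined by its velocity at any
one time. So each of the two conditions $t\,p_v'(r_j)\in2\pi\bbZ$ is equivalent to
$\Psi_t\circ\gamma=\gamma$. It follows that $|p_v'(r_2)|=|p_v'(r_1)|$, that is,
\[
(r_1-r_2)(r_0-r_2)=(r_1-r_2)(r_0-r_1).
\]
This is impossible, since $r_2<r_1$.
\end{proof}

\subsection{Critical points}

Since $d(\tr H)=2\Re(T^*\omega)$, the critical points of the scalar curvature are
the zeros of~$T$. At such a point, \eqref{eq:ode} shows that the Hessian of
$\tr H$ is
\begin{equation}\label{eq:hess}
v\longmapsto 2\,v^*q(H)v=2\,v^*(S^2+U)v .
\end{equation}

\begin{proposition}\label{prop:critical}
Suppose that $M$ is complete and that $T(u)=0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $S^2+U=0$ at $u$, and the universal cover of $M$ is some
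$M^m_k\times M^{n-m}_{-k}$.
\item[(b)] $U=0$ and $S\le0$ at $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q(H)=0$ at~$u$, then the solution of~\eqref{eq:ode} is stationary for
every~$v$. Hence $T\equiv0$, and the curvature is parallel. In a suitable
coframe, $S=\diag(-\sigma\I_m,\sigma\I_{n-m})$. Then~\eqref{eq:curv} is the
curvature of $M^m_{8\sigma}\times M^{n-m}_{-8\sigma}$, which is therefore the
universal cover.

Otherwise, evaluate $H$ and $q$ at~$u$, and let $\lambda_0$ be any eigenvalue
of~$H$ with $q(\lambda_0)\ne0$. A unit eigenvector $v$ for $\lambda_0$ defines an
axial geodesic with $p_v(t)=(t-\lambda_0)q(t)$ and $\ddot\lambda(0)\ne0$. Since
$\lambda_0$ is a simple root of~$p_v$, Lemma~\ref{lem:cubic} gives
$q(t)=(t-r)^2$ with $\lambda_0<r$. Thus $U=0$ and $c=r$. Every eigenvalue of~$H$
is either such a $\lambda_0$ or the root $c$ of~$q$. Hence $S=H-c\le0$.
\end{proof}

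\begin{theorem}\label{thm:compact}
Every compact Bochner-K\"ahler manifold is a quotient of some
$M^m_k\times M^{n-m}_{-k}$.
\end{theorem}

\begin{proof}
At a maximum of $\tr H$ one has $T=0$ and, by~\eqref{eq:hess}, $S^2+U\le0$. If
(b) holds there, this forces $S=0$. So (a) holds in either case.
\end{proof}

Note that this proof makes no use of Section~\ref{sec:local}. The models are
needed in order to find a critical point when $M$ is not compact.

\begin{lemma}\label{lem:all}
If $M$ is complete and $A$ is a value of~$\bA$, then so is every reduced matrix
conjugate to~$A$.
\end{lemma}

\begin{proof}
Let $R\subset N_A$ be the set of first columns of those $f\in\cF_A$ for which
$f^{-1}Af$ lies in~$\bA(P)$. It is nonempty and $\bbR^2$-invariant. Through any
point of~$N_A$, choose a slice $\Sigma$ that is a geodesically convex ball. Along
a geodesic segment in~$\Sigma$, the matrix $\bA$ solves~\eqref{eq:ode}. If the
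initial value occurs on~$M$, then by completeness so does the whole solution.
Thus $\Sigma$ is either contained in $R$ or disjoint from it. So $R$ is open and
closed, and $R=N_A$ by Lemma~\ref{lem:conn}.
\end{proof}

\begin{proposition}\label{prop:exists}
If $M$ is complete, then $T$ vanishes somewhere.
\end{proposition}

\begin{proof}
Let $A$ be a value of~$\bA$. I claim that $N_A$ meets an $A$-invariant
subspace~$W$ of dimension at most~$3$. Use the splitting~\eqref{eq:split}.

If $\dim E_0=3$, take $W=E_0$, which contains the point
$b_3-\frac12b_2-\frac18b_1$ of~$N_A$. If $\dim E_0\le2$, take $W=E_0\oplus\bbC b$,
where $b$ is a unit eigenvector for the least eigenvalue of $A$ on~$E_+$. Given
any $w_0+w_+\in N_A$, the vector $w=w_0+|w_+|\,b$ is null and has
$\la w,Aw\ra\le-1$. So a multiple of $w$ lies in $N_A\cap W$.

Now choose $f\in\cF_A$ whose first column $w$ lies in~$W$, and use $(f_j)$ to
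identify the horizontal space with~$\bbC^n$. By~\eqref{eq:matrices},
\[
A\tilde w=-Uw+T+c\tilde w,\qquad AT=-|T|^2w+HT .
\]
Hence $T$ and $HT$ both lie in $W\cap\{w,Aw\}^\perp$, which has dimension at
most~$1$. So $T$ is zero or an eigenvector of~$H$.

By Lemma~\ref{lem:all}, the same is true at some point of~$M$. If $T\ne0$ there,
then $v=T/|T|$ defines an axial geodesic with $\dot\lambda(0)\ne0$. By
Lemma~\ref{lem:cubic}, this geodesic passes through a zero of~$T$.
\end{proof}

\subsection{The complete metrics}

Fix $\rho=(\rho_1,\dots,\rho_n)$ with all $\rho_j\ge0$. For $Z\in\bbC^n$, define
$F(Z)$ by
\begin{equation}\label{eq:potential}
F=\sum_j e^{-\rho_jF}\,|Z_j|^2 .
\end{equation}
The left side minus the right side has derivative at least $1$ with respect
to~$F$, so $F$ is well defined and real-analytic. Let $g_\rho$ be the Hermitian
form associated with $\frac i2\partial\bar\partial F$.

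\begin{theorem}\label{thm:complete}
Each $g_\rho$ is a complete Bochner-K\"ahler metric on~$\bbC^n$. Every complete,
simply-connected Bochner-K\"ahler manifold is holomorphically isometric to some
$M^m_k\times M^{n-m}_{-k}$ or to some $(\bbC^n,g_\rho)$.

The metric $g_\rho$ is homogeneous only for $\rho=0$, and it determines $\rho$ up
to order. If the $\rho_j$ are positive and distinct, its group of holomorphic
isometries is the standard $n$-torus.
\end{theorem}

\begin{proof}
\emph{The model.} Let $A(a,z,b)=(0,-\rho z,a)$, where $\rho$ acts diagonally. Up
to a scalar, this is the reduced matrix with $S=-\diag(\rho)$, $T=0$, and $U=0$.
The equations of~$N_A$ are
\[
|z|^2=2\Re(\bar ab),\qquad |a|^2+\sum_j\rho_j|z_j|^2=1,
\]
and they force $a\ne0$. Writing $w=a\,(1,\zeta,\eta)$, they become
\[
\Re\eta=\tfrac12|\zeta|^2,\qquad
|a|^{-2}=\Delta:=1+\sum_j\rho_j|\zeta_j|^2 .
\]
The operator $e^{itA}$ sends $(a,\zeta,\eta)$ to $(a,e^{-it\rho}\zeta,\eta+it)$.
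Hence $\Sigma=\{a>0,\ \eta\in\bbR\}$ is a slice that meets every orbit once, and
$\zeta:\Sigma\to\bbC^n$ is a diffeomorphism.

\emph{Completeness.} A horizontal vector $x$ is orthogonal to the null
vector~$w$, so $\la x,x\ra=|d\zeta(x)|^2/\Delta$. The invariant function
$|\zeta|^2$ therefore has gradient of length at most $2|\zeta|\sqrt\Delta$, which
is bounded by a constant times $1+|\zeta|^2$. Thus $\log(1+|\zeta|^2)$ is a proper
function on~$\Sigma$ with bounded gradient, and $\Sigma$ is complete.

\emph{Coordinates.} The functions $Z_j=\zeta_je^{\rho_j\eta}$ are invariant and
holomorphic in~$w$, so they are holomorphic on~$\Sigma$. Since
$|Z_j|^2=|\zeta_j|^2e^{\rho_j|\zeta|^2}$, one has $|\zeta|^2=F(Z)$. So
$Z:\Sigma\to\bbC^n$ is a biholomorphism, with inverse
$\zeta_j=e^{-\rho_jF/2}Z_j$. Differentiating~\eqref{eq:potential} gives
\[
\Delta\,\partial F=\sum_je^{-\rho_jF}\,\bar Z_j\,dZ_j ,
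\]
and so $\Im\partial F=\Im(z^*dz)$. As $a$ and $b$ are real on~$\Sigma$,
\eqref{eq:metric} yields
$\Omega=\frac12d\Im(z^*dz)=\frac i2\partial\bar\partial F$. Thus $\Sigma$ is
$(\bbC^n,g_\rho)$, and at the origin $S=-\diag(\rho)$, $T=0$, and $U=0$.

\emph{Classification.} Let $M$ be complete and simply-connected. By Propositions
\ref{prop:exists} and~\ref{prop:critical}, either $M$ is a symmetric example or
it has a coframe at which $S=-\diag(\rho)$, $T=0$, and $U=0$, for some $\rho$ with
all $\rho_j\ge0$. In the second case, Theorem~\ref{thm:germs} gives a local
holomorphic isometry from $M$ to $(\bbC^n,g_\rho)$. A local isometry between
complete, simply-connected, real-analytic Riemannian manifolds extends to a
global one \cite[Ch.~VI, Cor.~6.4]{KN}. The extension is holomorphic because both
complex structures are parallel.

\emph{Invariants.} Let $\rho\ne0$. By~\eqref{eq:hess}, the scalar curvature of
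$g_\rho$ is not constant. So (b) holds at each of its critical points, and there
$p(t)=(t-c)^2\det(t-H)$, with $c$ the largest root. The eigenvalues of $S=H-c$ are
thus the same at all critical points. They are the numbers $-\rho_j$, which can
therefore be recovered from the Ricci tensor.

Finally, let all $\rho_j$ be positive. Where $T=0$, the horizontal space is
spanned by eigenvectors of~$A$ of positive norm. All such eigenvectors have
$a=b=0$, so $z=0$ at that point. Hence the origin is the only critical point. A
holomorphic isometry fixes it, and has a differential there that commutes
with~$S$. If the $\rho_j$ are distinct, this differential is diagonal. Conversely,
the standard torus preserves~$F$.
\end{proof}

In view of Lemma~\ref{lem:all}, a germ occurs on a complete manifold exactly when
its reduced matrix is conjugate to one that has $T=0$ and satisfies either
$S^2+U=0$, or $U=0$ and $S\le0$.

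\begin{remark}[Comparison of formulae]
Put $x_j=\log|Z_j|^2$ and $y_j=\partial F/\partial x_j=|\zeta_j|^2/\Delta$. Then
$x_j=\log(\Delta y_j)+\rho_jF$, where $1/\Delta=1-\sum\rho_ky_k$ and
$F=\Delta\sum y_k$. So the inverse of the complex Hessian of~$F$ has entries
\[
\bar Z_jZ_k\,\frac{\partial x_j}{\partial y_k}
=\Delta\bigl(\delta_{jk}e^{\rho_jF}
+(\rho_j+\rho_k+\rho_j\rho_kF)\,\bar Z_jZ_k\bigr).
\]
This is the matrix that defines $g_\rho$ in \cite[\S4.4.5]{Br}. Implicit
potentials of the kind~\eqref{eq:potential} are found for all germs
in~\cite{KSS}.
\end{remark}

\subsection{Orbifold examples}

\begin{theorem}\label{thm:wps}
For any positive integers $d_1,\dots,d_{n+1}$, the weighted projective space
$\bbC\bbP^{[d]}$ has a Bochner-K\"ahler orbifold metric. This metric is not
locally symmetric unless the weights are equal.
\end{theorem}

\begin{proof}
Take coordinates on $E$ with $\la w,w\ra=-|w_0|^2+\sum_{j\ge1}|w_j|^2$, and let
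$A=\diag(0,-d_1,\dots,-d_{n+1})$. The map $w\mapsto(w_j/w_0)_{j\ge1}$ identifies
$N_A$, modulo unit scalars, with the sphere $S^{2n+1}$. On the sphere, $e^{itA}$
is the weighted circle action. Hence $N_A/\bbR^2=\bbC\bbP^{[d]}$, and small slices
are orbifold charts. The quotient map is holomorphic in~$w$, so the complex
structure is the usual one. Theorem~\ref{thm:germs} supplies the metric.

Where $w_j=0$ for all $j\ge2$, one has $T=0$, and $q(H)$ has the eigenvalues
$d_j(d_j-d_1)$ for $j\ge2$. By~\eqref{eq:hess}, the scalar curvature can be
constant only if all the weights agree.
\end{proof}

\section{Final remarks}

\subsection{Momentum cells}

The polytopes of~\cite{Br} were not needed above, but they can be read off from
the model. The map $h$ and the two equations of~$N_A$ are affine in the numbers
$\la w,A^jw\ra$, and these are sums over the blocks of the canonical form. A block
of size one contributes a ray, and a nonreal pair contributes a plane. A real
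block of size $k=2$ or~$3$ contributes the numbers $\la w,(A-\mu)^jw\ra$ for
$0\le j<k$, computed on that block. These are arbitrary except that the last has
a fixed, strict sign, since no point of~$N_A$ is orthogonal to a null
eigenvector. Thus $h$ embeds each class of Theorem~\ref{thm:moduli} in~$\bbR^n$ as
a convex set cut out by finitely many linear inequalities, some of which may be
strict.

\subsection{Where orbifolds escape}

The argument of Section~\ref{sec:global} fails for orbifolds at the comparison of
periods in Lemma~\ref{lem:cubic}. At a singular point, a rotation through less
than a full turn can carry a geodesic to itself. The periods at the two ends then
need only be commensurable, as they are in Theorem~\ref{thm:wps}.

\end{document}
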